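\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\g}{\mathfrak g}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\F}{\mathcal F}
\nc{\bc}{\mathbf c}
\nc{\bk}{\mathbf k}
\nc{\ga}{\gamma}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\La}{\Lambda}
\nc{\ld}{\ldots}
\nc{\tw}{\natural}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\nc{\qb}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Finitized principal subspaces and hard rods]
{Finitized principal subspaces, vertex operators and hard rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an algebra generated by the modes of commuting currents $\xi^c(z)$.
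Multiply the currents by vertex operators with mutual exponents $a_c+a_d$, and consider
the subalgebra generated by finitely many modes of the products. We bound its dimension
by a number of hard rod configurations and give a necessary and sufficient condition
for equality. When the condition holds we express the character through the untwisted one.
This covers all minuscule coweights of simple Lie algebras at all levels, and a family
of lattices of arbitrary rank. For these lattices, and for $\slt$ at any level, we obtain
the subalgebra by a fusion procedure. The proofs rest on a complete intersection attached
to the Dyson product, which also gives constant term identities.
\end{abstract}

\maketitle

\section*{Introduction}
Let $A_{(m)}$ be the algebra generated by the creating modes $\xi_0,\xi_1,\ld$ of the vertex
operator $\phi_{\sqrt{2m}}(z)$ acting on the vacuum. Its finitization $A_{(m)}(p)$ is the
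subalgebra generated by $\xi_0,\ld,\xi_{p-1}$. The following is known about these algebras
and their relatives.

1) For $m=1$ the finitization is a Demazure module of $\widehat{\slt}$. It has dimension $2^p$
and is a fusion product in the sense of \cite{FeL}. At level $k$ the dimension is $(k+1)^p$
(see \cite{FF1}, and \cite{AP} for the language of arc spaces).
Demazure modules of other affine algebras have a similar tensor product structure \cite{FoL}.

2) For $m>1$ the tensor product structure is lost. Using Jack polynomials, B.~Feigin and
E.~Feigin \cite{FF2} proved that
\begin{equation}\label{ff}
\ch A_{(m)}(p)=\sum_{N\ge 0}z^Nq^{mN(N-1)}\qb{p-(m-1)(N-1)}{N},
\end{equation}
so the dimensions are generalized Fibonacci numbers. They also proposed to obtain
$A_{(m)}(p)$ as a limit of the ring $\C[y_1,\ld,y_p]/(y_iy_j)_{|i-j|<m}$.

3) Monomial bases of the whole principal subspace are known for lattices of any rank
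\cite{Ro,MP}. Such bases are suited to quotients by the high modes (see \cite{FF2,Kaw}).
They do not describe the subalgebras, because rewriting a product of low modes in the basis
brings in high modes.

Our aim is to show that 2) is a consequence of 1), and that the same mechanism works in any
rank and at any level. We start from an algebra $A$ generated by the modes of supercommuting
currents $\xi^c(z)$, $c\in C$, and from integers $a_c\ge0$. Let $\phi_c(z)$ be commuting vertex
operators such that $\phi_c(z)\phi_d(w)$ has a zero of order $a_c+a_d$ at $z=w$. Put
$$\eta^c(z)=\xi^c(z)\otimes\phi_c(z)=\sum_{j\ge 0}\eta^c_jz^j.$$
Let $A(s)$ be generated by the $\xi^c_j$ with $j<s$, and let $A^\tw(n)$ be generated by the
$\eta^c_j$ with $j<n-a_c$. Put $R=A(1)$. For the weight $\ga$ of a product of currents
$\xi^{c_1},\ld,\xi^{c_N}$ write $L=a_{c_1}+\cdots+a_{c_N}$ and $s=n-L$. The main result
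(Theorem \ref{main}) says that
$$\dim A^\tw(n)_\ga\le\dim (R^{\otimes s})_\ga,$$
with equality if and only if $\dim A(s)_\ga=\dim (R^{\otimes s})_\ga$. In this case
\begin{equation}\label{shift}
\ch A^\tw(n)_\ga=q^{(N-1)L}\,\ch A(n-L)_\ga .
\end{equation}
When equality always holds, $\dim A^\tw(n)$ counts the ways to fill a row of $n$ cells with
hard rods. There is one kind of rod, of length $1+L$, for each weight vector in a basis of $R$.

The condition holds for the Feigin--Stoyanovsky type subspace of the vacuum module, for every
simple Lie algebra with a minuscule coweight and every level (Theorem \ref{affine}). Formula
\eqref{ff} is the case of $\slt$ at level one. For $E_7$ at level one and all $a_c=a$, the
dimensions satisfy
$$d_n=d_{n-1}+27d_{n-1-a}+27d_{n-1-2a}+d_{n-1-3a}.$$
For a family of lattices of arbitrary rank, even or odd, the characters of the weight spaces
are products of $q$-multinomial coefficients (Theorem \ref{lattice}). For these lattices, and for
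$\slt$ at any level, $A^\tw(n)$ is the fusion limit of a monomial algebra of hard rods placed at
equally spaced points (Theorem \ref{fusion} and Corollary \ref{fusionk}).

The proof does not use Jack polynomials. On the dual spaces the vertex operators act as
multiplication by the Dyson product $D=\prod_{i\ne j}(x_i-x_j)^{a_j}$. We show that
$$(x_1^{n-a_1},\ld,x_N^{n-a_N}):D=\bigl(u(x_1),\ld,u(x_N)\bigr),$$
where $u(z)$ is the polynomial part of $z^n/\prod_j(z-x_j)^{a_j}$. Thus the twist replaces the
truncation modulo $z^s$ by a truncation modulo a polynomial which depends on the particles
themselves. The two truncations turn out to be quotients of one module by two systems of
parameters, and \eqref{shift} follows from the Cohen--Macaulay property of this module.

Several tools are borrowed. The functional realization of dual spaces is due to Feigin and
Stoyanovsky \cite{FS}. Families of fusion products over configurations of points appear in
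\cite{FF1} and, as global Demazure modules, in \cite{DF}. The deformation of the Dyson product
to a grid is the device of \cite{KP,KN}. A counting of Haldane type, in which each particle removes a
fixed number of states as in \eqref{shift}, was proposed for finite Laughlin states in \cite{HCRB}.

Here is the plan of the text.

The first section introduces current algebras and their twists, and the second one treats the
Dyson product.

The main theorem is proved in the third section and applied to affine algebras and lattices
in the fourth.

The fifth section deals with the fusion procedure and the sixth with constant terms.

The last section lists the cases which our method does not reach.

\section{Current algebras and vertex operators}
Let $C$ be a finite set of colours. Each colour $c$ has a parity and a weight $\ga_c$ in an abelian
group $\Gamma$. We fix homomorphisms $N,L:\Gamma\to\Z$ such that
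$$N(\ga_c)=1,\qquad a_c:=L(\ga_c)\ge0 .$$
Consider the free supercommutative algebra on generators $\xi^c_j$, $j\ge 0$, where $\xi^c_j$
has weight $\ga_c$ and degree $j$. A \emph{current algebra} is its quotient $A$ by a proper ideal
which is homogeneous in weight and degree and is stable under the derivations
$$\partial\xi^c_j=(j+1)\xi^c_{j+1},\qquad h_r\xi^c_j=\xi^c_{j-r},\qquad
h'_r\xi^c_j=a_c\xi^c_{j-r}\qquad(r\ge1).$$
Here $\xi^c_j=0$ for $j<0$. We write $\xi^c(z)=\sum_j\xi^c_jz^j$. For a space $V$ graded by degree
put $\ch V=\sum_d q^d\dim V_d$. Let $(q)_s=(1-q)\cdots(1-q^s)$.

Let $A(s)\subset A$ be generated by the $\xi^c_j$ with $j<s$. Put
$$R=A(1),\qquad d_\ga(s)=\dim(R^{\otimes s})_\ga .$$
We call $A$ \emph{flat} if $\dim A(s)_\ga=d_\ga(s)$ for all $s$ and $\ga$.

Fix a weight $\ga$ and let $N=N(\ga)$. Denote by $\mathcal W$ the set of words
$\bc=(c_1,\ld,c_N)$ of total weight $\ga$, and by $\C[x]$ the polynomial ring in $x_1,\ld,x_N$.
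To a functional $\theta$ in the graded dual of $A_\ga$ attach the polynomials
$$f_\bc=\theta\bigl(\xi^{c_1}(x_1)\cdots\xi^{c_N}(x_N)\bigr),\qquad \bc\in\mathcal W .$$
This identifies the dual with a graded subspace $\F_\ga\subset\bigoplus_{\bc\in\mathcal W}\C[x]$.
In the summand $\bc$ we abbreviate $a_{c_i}$ to $a_i$.

\begin{lem}\label{dual}
$a)$ Consider the subalgebra generated by the $\xi^c_j$ with $j<n_c$. The dual of its component of
weight $\ga$ is the image of $\F_\ga$ in
$\bigoplus_\bc\C[x]/(x_1^{n_{c_1}},\ld,x_N^{n_{c_N}})$. A summand is zero if some $n_{c_i}\le0$.

$b)$ $\F_\ga$ is stable under multiplication by $p_r=\sum_ix_i^r$ and $p'_r=\sum_ia_ix_i^r$.
\end{lem}
\begin{proof}
The restriction of $\theta$ to the subalgebra is recorded by the coefficients of the monomials
$\prod x_i^{j_i}$ with $j_i<n_{c_i}$. This is $a)$. Since $h_r\xi^c(z)=z^r\xi^c(z)$ and
$h'_r\xi^c(z)=a_cz^r\xi^c(z)$, the functionals $\theta\circ h_r$ and $\theta\circ h'_r$ correspond to
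$p_rf$ and $p'_rf$.
\end{proof}

\begin{lem}\label{grid}
Let $z_1,\ld,z_s\in\C$. For every $f\in\F_\ga$ there is a functional $\theta_z$ on $R^{\otimes s}$ such that
$$f_\bc(z_{\nu_1},\ld,z_{\nu_N})=\theta_z\bigl(\xi^{c_1}_{(\nu_1)}\cdots\xi^{c_N}_{(\nu_N)}\bigr),$$
where $\xi^c_{(\nu)}$ is $\xi^c_0$ placed in the $\nu$-th factor. In particular, the restrictions of the
elements of $\F_\ga$ to the grid $\{z_1,\ld,z_s\}^N$ form a space of dimension at most $d_\ga(s)$.
\end{lem}
\begin{proof}
The map $e^{z\partial}:R\to A[[z]]$ is a homomorphism which sends $\xi^c_0$ to $\xi^c(z)$. As $A$ is
supercommutative, the product of $s$ such maps is a homomorphism of superalgebras
$R^{\otimes s}\to A[[z_1,\ld,z_s]]$. Its composition with $\theta$ takes polynomial values, because
$\theta$ vanishes in large degrees. So we can evaluate it at the given point.
\end{proof}

Now we define the twist. Take the even lattice $\Z\varepsilon\oplus\Z\delta$, where $\varepsilon$ and $\delta$
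are isotropic and $\langle\varepsilon,\delta\rangle=1$. Use the cocycle
$(p\varepsilon+r\delta,\,p'\varepsilon+r'\delta)\mapsto(-1)^{rp'}$. Let $\phi_c(z)$ be the vertex operator
of the vector $\varepsilon+a_c\delta$ (see \cite{Kac}). The scalar products of these vectors are
$a_c+a_d\ge0$, so the operators commute. The standard formula for their product is
\begin{equation}\label{vertex}
\phi_{c_1}(x_1)\cdots\phi_{c_N}(x_N)|0\rangle=
D\cdot\exp\Bigl(\sum_{r>0}\frac{p_r\varepsilon_{-r}+p'_r\delta_{-r}}{r}\Bigr)|N\varepsilon+L(\ga)\delta\rangle,
\end{equation}
where
$$D=\prod_{i\ne j}(x_i-x_j)^{a_j}.$$
Let $\Phi$ be the commutative algebra obtained by applying the modes of all $\phi_c(z)$ to the vacuum.
Only non-negative powers of $z$ survive in it. Define $A^\tw\subset A\otimes\Phi$ as the subalgebra
generated by the coefficients $\eta^c_j$ of $\eta^c(z)=\xi^c(z)\otimes\phi_c(z)$. We give $\eta^c_j$ weight
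$\ga_c$ and degree $j$. For $n\ge 0$ the \emph{finitization} $A^\tw(n)$ is the subalgebra generated by
$$\eta^c_j,\qquad 0\le j<n-a_c .$$

\begin{lem}\label{twist}
The dual of $A^\tw_\ga$ is realized as $D\F_\ga$. The dual of $A^\tw(n)_\ga$ is the image of
$D\F_\ga$ in $\bigoplus_\bc\C[x]/(x_1^{n-a_1},\ld,x_N^{n-a_N})$.
\end{lem}
\begin{proof}
Functionals on $A^\tw$ are restrictions of sums of product functionals on $A\otimes\Phi$. By
\eqref{vertex} they give the span of the products $Dgf$, where $f\in\F_\ga$ and $g$ is a polynomial in the
$p_r,p'_r$. By Lemma \ref{dual} $b)$ this span is $D\F_\ga$. The second statement is proved as
Lemma \ref{dual} $a)$.
\end{proof}

\begin{rem}
If all $a_c$ equal $a>0$, the same algebra is obtained by multiplying all currents by one operator
$\phi_{\sqrt{2a}}(z)$. Thus $A_{(1)}^\tw=A_{(m)}$ for $a=m-1$.
\end{rem}

\section{The Dyson product}
In this section $N\ge1$, and $a_1,\ld,a_N$ are arbitrary non-negative integers with sum $L$.
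We use Dyson's identity (\cite{Dy}; see \cite{Go} for a short proof):
\begin{equation}\label{dyson}
\CT\prod_{i\ne j}\Bigl(1-\frac{x_j}{x_i}\Bigr)^{a_j}=\frac{L!}{a_1!\cdots a_N!},
\end{equation}
where $\CT$ is the constant term. The left hand side is the coefficient of $\prod_ix_i^{L-a_i}$ in $D$.

Define homogeneous polynomials $g_r$ and $F_i^{(s)}$ by
$$\sum_{r\ge 0}g_rt^r=\prod_{j}(1-x_jt)^{-a_j},\qquad
\sum_{s\ge0}F_i^{(s)}t^s=\frac{1}{1-x_it}\sum_{r\ge 0}g_rt^r .$$
Then $F_i^{(s)}=u^\tw(x_i)$, where
$$u^\tw(z)=z^s+g_1z^{s-1}+\cdots+g_s .$$
Each $g_r$ is a polynomial in $p'_1,\ld,p'_r$.

\begin{lem}\label{euler}
For $s\ge1$
\begin{equation}\label{rec}
F_i^{(s)}=\sum_{j=1}^N\Bigl(\delta_{ij}+\frac{a_j}{s}\Bigr)x_jF_j^{(s-1)},
\end{equation}
and the matrix of this system has determinant $(s+L)/s$. The only common zero of
$F_1^{(s)},\ld,F_N^{(s)}$ is the origin.
\end{lem}
\begin{proof}
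By definition $F_i^{(s)}=x_iF_i^{(s-1)}+g_s$. Applying $t\,d/dt$ to the generating function of the $g_r$
gives $sg_s=\sum_ja_jx_jF_j^{(s-1)}$. This proves \eqref{rec}. Its matrix is the identity plus a matrix of
rank at most one with trace $L/s$.

For the last statement we use induction on $s$, for all $N$ and all $a_i$ at once. Let $x\ne0$ be a
common zero. By \eqref{rec}, $F_j^{(s-1)}(x)=0$ whenever $x_j\ne0$. Vanishing coordinates do not
contribute to the generating functions. Deleting them, we get a non-trivial zero of a system of the
same kind with $s-1$ in place of $s$. For $s-1=0$ this is impossible, since $F_j^{(0)}=1$.
\end{proof}

\begin{lem}\label{incl}
Let $s\ge 1$ and $n=s+L$. Then $DF_i^{(s)}\in(x_1^{n-a_1},\ld,x_N^{n-a_N})$.
\end{lem}
\begin{proof}
Put $b_j=a_j+\delta_{ij}$. The expansion at infinity shows that $F_i^{(s)}$ is the sum of the finite
residues of
$$\frac{z^n\,dz}{\prod_j(z-x_j)^{b_j}} .$$
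If $b_j\ge1$, the residue at $z=x_j$ is a linear combination of the terms
$$x_j^{n-e}\prod_{l\ne j}(x_j-x_l)^{-b_l-e_l},\qquad e+\sum_{l\ne j}e_l=b_j-1,\quad e,e_l\ge0 .$$
Here $e\le a_j$ and $b_l+e_l\le b_l+b_j-1\le a_l+a_j$. Since $D$ contains $x_j-x_l$ to the power
$a_j+a_l$, the product of such a term with $D$ is a polynomial divisible by $x_j^{n-a_j}$.
\end{proof}

The next lemma is a standard property of Gorenstein rings.

\begin{lem}\label{gor}
Let $K=(x_1^{n_1},\ld,x_N^{n_N})$ and let $E\notin K$ be homogeneous. Let $G_1,\ld,G_N$ be homogeneous
polynomials whose only common zero is the origin. Suppose that $EG_i\in K$ for all $i$ and
$$\deg E+\sum_i(\deg G_i-1)=\sum_i(n_i-1).$$
Then multiplication by $E$ is an injection $\C[x]/(G_1,\ld,G_N)\to\C[x]/K$.
\end{lem}
\begin{proof}
Both rings are complete intersections. So each has a one-dimensional socle, which is its top
component and lies in every non-zero ideal. The socles have degrees $\sum(\deg G_i-1)$ and
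$\sum(n_i-1)$. The image of our map is a non-zero ideal, so it contains the second socle. By the
degree condition the first socle is then not in the kernel. Hence the kernel is zero.
\end{proof}

\begin{theo}\label{colon}
Let $s\ge1$ and $n=s+L$. Multiplication by $D$ is an injection
$$\C[x]/\bigl(u^\tw(x_1),\ld,u^\tw(x_N)\bigr)\hookrightarrow\C[x]/(x_1^{n-a_1},\ld,x_N^{n-a_N}).$$
\end{theo}
\begin{proof}
By \eqref{dyson}, $D$ is not zero in the right hand side. We have $\deg D=(N-1)L$ and
$$(N-1)L+N(s-1)=\sum_i(n-a_i-1).$$
The other assumptions of Lemma \ref{gor} are given by Lemmas \ref{euler} and \ref{incl}.
\end{proof}

\section{Finitization of the twisted algebra}
We need one more standard fact.

\begin{lem}\label{cm}
Let $Q$ be a finitely generated graded module over a positively graded polynomial ring. Let
$y=(y_1,\ld,y_s)$ and $y'=(y'_1,\ld,y'_s)$ be homogeneous elements of the ring with
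$\deg y_r=\deg y'_r=r$. Suppose that $Q/yQ$ and $Q/y'Q$ are finite-dimensional. Then $Q$ has the same
rank $e$ over the polynomial rings $\C[y]$ and $\C[y']$, and both quotients have dimension at least $e$.
If one of them has dimension $e$, then $\ch Q/yQ=\ch Q/y'Q$.
\end{lem}
\begin{proof}
The module $Q$ is finitely generated over $\C[y]$. Its minimal number of generators is
$\dim Q/yQ$, and its rank is $\lim_{q\to1}(q)_s\ch Q$. The two numbers agree exactly when $Q$ is free,
and then $\ch Q/yQ=(q)_s\ch Q$. A non-zero $Q$ is free over $\C[y]$ if and only if it is
Cohen--Macaulay of dimension $s$ (see \cite[Chapter 2]{BH}). This condition does not involve $y$.
All of this applies to $y'$ as well.
\end{proof}

\begin{theo}\label{main}
Let $A$ be a current algebra and $\ga$ a weight with $N=N(\ga)\ge1$. Put $L=L(\ga)$ and $s=n-L$.
If $s\le0$, then $A^\tw(n)_\ga=0$. If $s\ge1$, then the following hold.

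$a)$ Both $\dim A(s)_\ga$ and $\dim A^\tw(n)_\ga$ are at most $d_\ga(s)$.

$b)$ If one of these dimensions equals $d_\ga(s)$, then so does the other, and
$$\ch A^\tw(n)_\ga=q^{(N-1)L}\ch A(s)_\ga .$$
\end{theo}
\begin{proof}
Non-zero elements of $D\F_\ga$ have degree at least $(N-1)L$. The rings in Lemma \ref{twist} vanish in
degrees above $(N-1)L+N(s-1)$. This settles the case $s\le0$.

Let $s\ge1$. Take the polynomial ring $T=\C[u_1,\ld,u_s]$ with $\deg u_r=r$, and the universal
polynomial $u(z)=z^s+u_1z^{s-1}+\cdots+u_s$. Put
$$B=\bigoplus_{\bc\in\mathcal W}T[x]/\bigl(u(x_1),\ld,u(x_N)\bigr),\qquad Q=B/T\F_\ga ,$$
where $T\F_\ga$ is the $T$-span of the image of $\F_\ga$. The $T$-module $B$ is free of rank
$\rho=|\mathcal W|s^N$.

Let new variables $G_1,\ld,G_s$ act on each summand of $B$ as multiplication by the polynomials
$g_1,\ld,g_s$ of that word. By Lemma \ref{dual} $b)$ they preserve $T\F_\ga$. So $Q$ is a graded module
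over $T[G_1,\ld,G_s]$. We apply Lemma \ref{cm} to
$$y_r=u_r,\qquad y'_r=u_r-G_r .$$

First, $B/yB=\bigoplus_\bc\C[x]/(x_1^s,\ld,x_N^s)$. Its character is
$$\chi=|\mathcal W|(1+q+\cdots+q^{s-1})^N .$$
By Lemma \ref{dual} $a)$,
\begin{equation}\label{first}
\ch Q/yQ=\chi-\ch A(s)_\ga .
\end{equation}

Second, $B/y'B=\bigoplus_\bc\C[x]/(u^\tw(x_1),\ld,u^\tw(x_N))$. By Lemma \ref{euler} its character is also
$\chi$. In this quotient $u_r$ acts as $g_r$, so the image of $T\F_\ga$ equals the image of $\F_\ga$.
By Theorem \ref{colon} and Lemma \ref{twist}, multiplication by $D$ maps this image isomorphically onto
the dual of $A^\tw(n)_\ga$. Therefore
\begin{equation}\label{second}
\ch Q/y'Q=\chi-q^{-(N-1)L}\ch A^\tw(n)_\ga .
\end{equation}

Third, specialize $u(z)$ to a general polynomial, with distinct roots $z_1,\ld,z_s$. The fibre of $B$ is
the space of functions on $\mathcal W\times\{z_1,\ld,z_s\}^N$. The fibre of $Q$ is its quotient by the
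restrictions of the elements of $\F_\ga$. By Lemma \ref{grid}, the rank $e$ of $Q$ over $T$ is at least
$\rho-d_\ga(s)$.

Lemma \ref{cm} and the formulas \eqref{first}, \eqref{second} now give
$$\rho-\dim A(s)_\ga\ge e\ge\rho-d_\ga(s),\qquad \rho-\dim A^\tw(n)_\ga\ge e\ge\rho-d_\ga(s).$$
This proves $a)$. Under the assumption of $b)$ one of these chains consists of equalities. Then the left
hand sides of \eqref{first} and \eqref{second} coincide by Lemma \ref{cm}, which proves $b)$.
\end{proof}

\begin{cor}\label{rods}
Let $A$ be flat and $R$ finite-dimensional. Then
$$\sum_{n\ge0}t^n\dim A^\tw(n)=\Bigl(1-\sum_\ga t^{1+L(\ga)}\dim R_\ga\Bigr)^{-1}.$$
\end{cor}
\begin{proof}
By Theorem \ref{main} the left hand side is
$$\sum_{s\ge0}\sum_\ga t^{s+L(\ga)}d_\ga(s)=\sum_{s\ge0}\Bigl(\sum_\ga t^{1+L(\ga)}\dim R_\ga\Bigr)^s .\qedhere$$
\end{proof}

\section{Affine algebras and lattices}
Let $\g$ be a simple Lie algebra, $\omega^\vee$ a minuscule coweight and $\omega$ the fundamental weight
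of the same node. The coweight defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_1$ abelian. Let
$\mathcal L_k$ be the irreducible vacuum module of $\widehat\g$ of level $k\ge1$, with vacuum vector $v$. The
Feigin--Stoyanovsky type subspace (see \cite{FS,Pr}) is the commutative algebra
$$A=U(\g_1\otimes t^{-1}\C[t^{-1}])\,v .$$
Its colours are the roots $\al$ of $\g_1$, and $\xi^\al_j=e_\al\otimes t^{-1-j}$. Let $\Gamma$ be the root
lattice and $N=\omega^\vee$. Let $L$ be \emph{any} coweight which is non-negative on the roots of $\g_1$. The
translation operator and the elements $N\otimes t^r$, $L\otimes t^r$ act on $A$ as $\partial$, $h_r$, $h'_r$.
So $A$ is a current algebra.

For a dominant coweight $\lambda$ let $\mathcal D(k,\lambda)$ be the affine Demazure module generated over
$\g\otimes\C[t]$ by the extremal vector of weight $t_{-\lambda}(k\La_0)$. Fourier and Littelmann
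\cite[Theorems 1 and 2]{FoL} proved the isomorphisms of $\g$-modules
\begin{equation}\label{fol}
\mathcal D(k,\lambda+\mu)\simeq\mathcal D(k,\lambda)\otimes\mathcal D(k,\mu),\qquad
\mathcal D(k,\omega^\vee)\simeq V(k\omega)^* .
\end{equation}

\begin{theo}\label{affine}
The algebra $A$ is flat. The space $A(s)$ is the Demazure module $\mathcal D(k,s\omega^\vee)$, with weights
counted from the lowest one, and $R\simeq V(k\omega)^*$. For every $L$ and every $\ga$ with $L(\ga)\le n$
$$\ch A^\tw(n)_\ga=q^{(N(\ga)-1)L(\ga)}\ch A(n-L(\ga))_\ga ,$$
the other weight spaces vanish, and $\dim A^\tw(n)$ is given by Corollary \ref{rods}.
\end{theo}
\begin{proof}
Consider the automorphism of $\widehat\g$ which sends $x\otimes t^j$ to $x\otimes t^{j-is}$ for
$x\in\g_i$, up to a central correction on the Cartan subalgebra. The pullback of $\mathcal L_k$ is an
irreducible integrable highest weight module, in which $v$ is an extremal vector of weight
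$t_{-s\omega^\vee}(k\La_0)$. Hence $\mathcal D(k,s\omega^\vee)=U(\mathfrak p)v$, where $\mathfrak p$ is
spanned by the centre and
$$\g_1\otimes t^{-s}\C[t]\ \oplus\ \g_0\otimes\C[t]\ \oplus\ \g_{-1}\otimes t^s\C[t].$$
The Lie algebra $\mathfrak p$ is the direct sum of the abelian subalgebra
$\bigoplus_{j=1}^s\g_1\otimes t^{-j}$ and a subalgebra which preserves $\C v$. By the PBW theorem
$U(\mathfrak p)v=A(s)$. The vector $v$ has $\g$-weight $-ks\omega$, so $A(s)_\ga$ is the space of $\g$-weight
$\ga-ks\omega$. Now \eqref{fol} says that $A$ is flat, and Theorem \ref{main} applies.
\end{proof}

For example, let $\g=\slt$ and twist by $\phi_{\sqrt{2a}}(z)$. The character of $A(s)$ was found in
\cite{FF1}. Inserting it and writing $N=i_1+\cdots+i_k$, we get
$$\ch A^\tw(n)=\sum_{i_1\ge\cdots\ge i_k\ge0}z^Nq^{aN(N-1)+\sum_ji_j(i_j-1)}
\qb{n-aN}{i_1}\qb{i_1}{i_2}\cdots\qb{i_{k-1}}{i_k}.$$
Here $z$ counts the number of factors, and $\qb{p}{i}=0$ unless $0\le i\le p$.

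We pass to lattices. Let $M=(M_{cd})$ be a symmetric matrix of non-negative integers. Choose linearly
independent vectors with Gram matrix $M$ in a non-degenerate integral lattice. Their vertex operators
generate from the vacuum the principal subspace $W_M$. It is a supercommutative algebra in which the
colour $c$ has the parity of $M_{cc}$. We grade it by $\Gamma=\Z^C$. The Heisenberg and translation operators
make it a current algebra for any choice of the $a_c$.

For a weight $\bk=(k_c)$ fix a word $\bc$ in which equal colours stand together. The component $f_\bc$
determines all the others. By the formula for a product of vertex operators, it runs over the space
\begin{equation}\label{latdual}
\Delta_M\La_\bk,\qquad \Delta_M=\prod_{i<j}(x_i-x_j)^{M_{c_ic_j}} .
\end{equation}
Here $\La_\bk$ is the ring of polynomials symmetric in the variables of each colour.

Now split the colours into blocks $C_1,\ld,C_b$ and denote by $\be(c)$ the number of the block of $c$. Let
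$M^0$ be a matrix with
$$M^0_{cc}\in\{1,2\},\qquad M^0_{cd}=\delta_{\be(c),\be(d)}\quad(c\ne d).$$
Put $W=W_{M^0}$. By Lemma \ref{twist} and \eqref{latdual},
\begin{equation}\label{gram}
W^\tw=W_M,\qquad M_{cd}=M^0_{cd}+a_c+a_d .
\end{equation}
This family contains all positive definite lattices of rank one. In every rank it contains the matrices
$M_{cd}=p+\delta_{cd}$, $p\ge0$, of the multi-component Halperin states. Let
$N_\be=\sum_{c\in C_\be}k_c$, and let $\bk_\be$ be the restriction of $\bk$ to $C_\be$. Put
$$\qb{s}{\bk_\be}=\frac{(q)_s}{(q)_{s-N_\be}\prod_{c\in C_\be}(q)_{k_c}}$$
if $s\ge N_\be$, and zero otherwise.

\begin{lem}\label{base}
$\ch W(s)_\bk=q^{\deg\Delta_{M^0}}\prod_\be\qb{s}{\bk_\be}$. In particular, $W$ is flat.
\end{lem}
\begin{proof}
We need the image of $\Delta_{M^0}\La_\bk$ modulo $K=(x_1^s,\ld,x_N^s)$. It is a tensor product over the blocks,
so assume that there is only one block. Then $\Delta_{M^0}=\Delta\Delta'$. Here $\Delta$ is the Vandermonde
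determinant of all variables, and $\Delta'$ is the product of the Vandermonde determinants of the even
colours. If $N>s$, then $\Delta\in K$ and the image is zero.

Let $N\le s$, so that $\Delta\notin K$. The complete symmetric polynomials satisfy
$$\mathsf h_j=\sum_i\frac{x_i^{j+N-1}}{\prod_{l\ne i}(x_i-x_l)} ,$$
so $\Delta\mathsf h_j\in K$ for $j>s-N$. If $\mathsf h_{s-N+1},\ld,\mathsf h_s$ vanish at a point, then so do all
later $\mathsf h_j$, by the linear recurrence of order $N$. Then $\prod(1-x_it)^{-1}$ is a polynomial and the point
is the origin. By Lemma \ref{gor}, multiplication by $\Delta$ embeds
$\C[x]/(\mathsf h_{s-N+1},\ld,\mathsf h_s)$ into $\C[x]/K$.

The space $\Delta'\La_\bk$ is an isotypic component of $\C[x]$ for the group $\prod_cS_{k_c}$. So it is a direct
summand over the symmetric polynomials, and its image in the first quotient is
$\Delta'\La_\bk/(\mathsf h_{s-N+1},\ld,\mathsf h_s)\Delta'\La_\bk$. These $\mathsf h_j$ form a regular sequence in the
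polynomial ring $\La_\bk$, which gives the formula. At $q=1$ the generating function over $\bk$ is
$\prod_\be(1+\sum_{c\in C_\be}z_c)^s$, so $W$ is flat.
\end{proof}

\begin{theo}\label{lattice}
Let $M$ be given by \eqref{gram}, and put $s=n-\sum_ca_ck_c$. Then
$$\ch W^\tw(n)_\bk=q^{\frac12\sum_{c,d}M_{cd}k_ck_d-\frac12\sum_cM_{cc}k_c}\prod_{\be=1}^b\qb{s}{\bk_\be}.$$
Suppose that $\bk\ne0$ and $s\ge N_\be$ for all $\be$. Let $I\subset\La_\bk$ be the ideal generated by the
coefficients of the remainders of $u^\tw(z)$ modulo the polynomials $\prod_{\be(c_i)=\be}(z-x_i)$. Then
$\La_\bk/I$ is a complete intersection, and it is isomorphic to the dual of $W^\tw(n)_\bk$ as a
$\La_\bk$-module.
\end{theo}
\begin{proof}
The character follows from Lemma \ref{base} and Theorem \ref{main}.

Multiplication by $D\Delta_{M^0}$ maps $\La_\bk$ onto the dual space. The remainder for the block $\be$ is the
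Lagrange interpolation polynomial for the values $u^\tw(x_i)$ in this block. So its coefficients,
multiplied by the Vandermonde determinant of the block, lie in the ideal generated by the $u^\tw(x_i)$. This
determinant divides $\Delta_{M^0}$. By Lemma \ref{incl}, our map therefore kills $I$.

The $N$ generators of $I$ have degrees $s-N_\be+1,\ld,s$ for $\be=1,\ld,b$. At a common zero of them all
$u^\tw(x_i)$ vanish. By Lemma \ref{euler} they form a regular sequence. Hence $\dim\La_\bk/I$ is the product of
multinomial coefficients, which equals $\dim W^\tw(n)_\bk$.
\end{proof}

\begin{rem}
Take one colour, $a=m-1$ and $p=n-a$. For $M^0=2$ we recover \eqref{ff}. For $M^0=1$ we get the operator
$\phi_{\sqrt{2m-1}}(z)$ and the same dimensions, as predicted in the last section of \cite{FF2}.
\end{rem}

\section{Fusion of hard rods}
We keep the algebra $W$ and put $n_c=n-a_c$. A \emph{rod} is a pair $(c,p)$ with $0\le p<n_c$. It covers the
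cells $p,\ld,p+a_c$. We say that $(c,p)$ \emph{precedes} $(d,p')$ if
$$p+a_c<p',\qquad\text{or}\qquad p+a_c=p'\ \text{ and }\ \be(c)<\be(d).$$
This is a strict partial order. Let $Y(n)$ be the supercommutative algebra with generators $y_{c,p}$ of the
parity of $c$ and with the relations
$$y_{c,p}\,y_{d,p'}=0\quad\text{unless one of the two rods precedes the other.}$$
The elements
$$e_{c,j}=\sum_{p}p^{\,j}y_{c,p},\qquad0\le j<n_c,$$
also generate $Y(n)$. Let $Y_{\le r}$ be the span of the products $e_{c_1,j_1}\cdots e_{c_N,j_N}$ with
$\sum j_i\le r$. Passing to $\gr Y(n)$ is the fusion procedure. Equivalently, one replaces $p^j$ by $z_p^j$ with
$z_p=\epsilon p$, and takes the limit of the ideal of relations as $\epsilon\to0$ (see \cite[Section 3]{FF1}).

\begin{lem}\label{count}
$\dim Y(n)_\bk=\dim W^\tw(n)_\bk$.
\end{lem}
\begin{proof}
A basis of $Y(n)_\bk$ is labelled by the chains of rods $(c_1,p_1),\ld,(c_N,p_N)$ of weight $\bk$. Put
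$\bar p_i=p_i-a_{c_1}-\cdots-a_{c_{i-1}}$ and $s=n-\sum a_ck_c$. The chain conditions say that
$0\le\bar p_i<s$ and that the pairs $(\bar p_i,\be(c_i))$ increase strictly in the lexicographic order. So a
chain amounts to a choice, for each block, of disjoint subsets of $\{0,\ld,s-1\}$ of sizes $k_c$,
$c\in C_\be$. Now compare with Theorem \ref{lattice}.
\end{proof}

\begin{theo}\label{fusion}
There is an isomorphism of algebras
$$\gr Y(n)\simeq W^\tw(n),\qquad e_{c,j}\mapsto\eta^c_{n_c-1-j}.$$
\end{theo}
\begin{proof}
By Lemma \ref{count} it suffices to show that every relation among the $e_{c,j}$ in $\gr Y(n)$ holds in
$W^\tw(n)$. Fix a weight $\bk$ and a word $\bc$ as in \eqref{latdual}, and write $n_i=n_{c_i}$.

The rods $(c,p)$ and $(d,p')$ are incomparable exactly when $p'-p$ lies in the set $S_{cd}$ of integers of
the interval
$$[-a_d,a_c],\qquad[-a_d,a_c-1],\qquad[-a_d+1,a_c],$$
for $\be(c)=\be(d)$, $\be(c)<\be(d)$, $\be(c)>\be(d)$ respectively. Let
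$\pi_{cd}(x)=\prod_{\sigma\in S_{cd}}(x+\sigma)$, with one more factor $x$ if $c=d$ is an even colour. This is a
monic polynomial of degree $M_{cd}$, and $\pi_{cc}(-x)=(-1)^{M_{cc}}\pi_{cc}(x)$.

Let $\theta$ be a functional on $W^\tw_\bk$ whose polynomial $f=\Delta_Mg$, $g\in\La_\bk$, is homogeneous of degree
$\sum(n_i-1)-r$. Put
$$\tilde f=g\prod_{i<j}\pi_{c_ic_j}(x_i-x_j),\qquad P_i(x)=x(x-1)\cdots(x-n_i+1).$$
The top term of $\tilde f$ is $f$, and $\tilde f$ has the same symmetry as $f$ in the variables of each colour.
It vanishes at $(p_1,\ld,p_N)$ if two of the rods $(c_i,p_i)$ are incomparable. So there is a functional
$\tilde\theta$ on $Y(n)_\bk$ with
$$\tilde\theta(y_{c_1,p_1}\cdots y_{c_N,p_N})=\frac{\tilde f(p_1,\ld,p_N)}{P'_1(p_1)\cdots P'_N(p_N)} .$$

By Lagrange interpolation, $\sum_{p=0}^{n_i-1}p^j/P_i'(p)$ equals $0$ for $j<n_i-1$ and $1$ for $j=n_i-1$. Hence,
if $\deg H\le\sum(n_i-1)$, the sum of $H(p)/\prod P'_i(p_i)$ over the grid is the coefficient of
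$\prod x_i^{n_i-1}$ in $H$. Taking $H=\tilde f\prod x_i^{j_i}$ we get
$$\tilde\theta(e_{c_1,j_1}\cdots e_{c_N,j_N})=
\begin{cases}0,&\sum j_i<r,\\
\theta\bigl(\eta^{c_1}_{n_1-1-j_1}\cdots\eta^{c_N}_{n_N-1-j_N}\bigr),&\sum j_i=r.\end{cases}$$
A relation of degree $r$ in $\gr Y(n)$ is a combination of products with $\sum j_i=r$ which lies in
$Y_{\le r-1}$. It is killed by $\tilde\theta$. So the corresponding combination of the $\eta^c_j$ is killed by all
functionals $\theta$ of its degree, and is zero.
\end{proof}

\begin{cor}\label{fusionk}
Let $A$ be the principal subspace of $\widehat{\slt}$ at level $k$, twisted with $a\ge1$. Let $Y_k(n)$ be the
quotient of $\C[y_0,\ld,y_{n-a-1}]$ by the monomials
$$y_py_{p'}\quad(|p-p'|<a),\qquad y_py_{p+a}\cdots y_{p+ka}.$$
Filter it as above, by means of $e_j=\sum_pp^jy_p$. Then $\gr Y_k(n)\simeq A^\tw(n)$.
\end{cor}
\begin{proof}
Take $W$ with $k$ blocks, each consisting of one even colour, and all $a_c=a$. The embedding
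$\mathcal L_k\subset\mathcal L_1^{\otimes k}$ identifies $A^\tw$ with the subalgebra of $W^\tw$ generated by the modes
of $\sum_c\eta^c(z)$. The elements $\sum_cy_{c,p}$ of $Y(n)$ satisfy the relations of $Y_k(n)$. This gives a
filtered homomorphism $Y_k(n)\to Y(n)$. By Theorem \ref{fusion}, the induced map $\gr Y_k(n)\to W^\tw(n)$ has
image $A^\tw(n)$.

The shift used in Lemma \ref{count} identifies the non-zero monomials of degree $N$ in $Y_k(n)$ with the
multisets of size $N$ in $\{0,\ld,n-aN-1\}$ with multiplicities at most $k$. By Theorem \ref{affine} their number
is $\dim A^\tw(n)_N$. So the map is injective.
\end{proof}

\section{Constant terms}
In the top degree the comparison of the two truncations gives identities of Dyson type.
We write $\Res[f;G_1,\ld,G_N]$ for the Grothendieck residue at the origin (see \cite[Chapter 5]{GH}). It
vanishes if $f\in(G_1,\ld,G_N)$. If $G'_i=\sum_jm_{ij}G_j$ also have an isolated zero, then
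$\Res[f;G]=\Res[f\det m;G']$. For $f\in\C[x]$ put
$$\langle f\rangle_a=\CT\Bigl(f\prod_ix_i^{1-s}\prod_{i\ne j}(1-x_j/x_i)^{a_j}\Bigr).$$
Thus $\langle f\rangle_0$ is the coefficient of $\prod x_i^{s-1}$ in $f$.

\begin{lem}\label{res}
Let $s\ge1$ and $n=s+\sum a_i$. Then
$$\langle f\rangle_a=\frac{n!}{s!\,a_1!\cdots a_N!}\Res[f;F_1^{(s)},\ld,F_N^{(s)}].$$
\end{lem}
\begin{proof}
The left hand side is the coefficient of $\prod x_i^{n-a_i-1}$ in $Df$. By Lemma \ref{incl}, both sides are
functionals on the one-dimensional top component of $\C[x]/(F^{(s)})$. So it is enough to check that they take the
same non-zero value on $f=\prod x_i^{s-1}$. By \eqref{rec} and the transformation law, for $s\ge2$
$$\Res\Bigl[\prod x_i^{s-1};F^{(s)}\Bigr]=\frac{s}{s+L}\Res\Bigl[\prod x_i^{s-2};F^{(s-1)}\Bigr],$$
and $\Res[1;F^{(1)}]=1/(1+L)$. So the residue equals $s!\,L!/n!$. The left hand side is given by
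\eqref{dyson}.
\end{proof}

\begin{theo}\label{ct}
Let $A$ be a current algebra and $s\ge1$. Let $\ga_0\ne0$ be a weight of $R$ such that $s\ga_0$ is a sum of $s$
weights of $R$ in only one way. Put $\ell=L(\ga_0)$. Then every component $f$ of an element of $\F_{s\ga_0}$
satisfies
$$\langle f\rangle_a=\frac{(s\ell+s)!}{s!\,(\ell+1)^s\,a_1!\cdots a_N!}\,\langle f\rangle_0 .$$
\end{theo}
\begin{proof}
We use the notation from the proof of Theorem \ref{main}. Define $\tilde g_r\in T$ by
$$\sum_r\tilde g_rt^r=(1+u_1t+\cdots+u_st^s)^{-\ell}.$$
Let $u(z)$ have distinct roots $z_1,\ld,z_s$, and suppose that $f$ does not vanish at a point $x$ of the grid.
By Lemma \ref{grid}, the variables equal to any given $z_\nu$ have a total weight which occurs in $R$. By
assumption this weight is $\ga_0$. So $g_r=\tilde g_r$ at this point. Since $B$ is free over $T$, it follows that
\begin{equation}\label{ann}
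(g_r-\tilde g_r)f\in\bigl(u(x_1),\ld,u(x_N)\bigr).
\end{equation}

Consider the residue in the $s+N$ variables $u_r,x_i$:
$$I(\tau)=\Res\bigl[f;\ u_r-(1-\tau)g_r-\tau\tilde g_r\ \ (1\le r\le s),\ \ u(x_i)\ \ (1\le i\le N)\bigr].$$
The denominators are homogeneous. For $\tau=0$ their only common zero is the origin, by Lemma \ref{euler}.
Eliminating the $u_r$ we get $I(0)=\Res[f;F^{(s)}]$. For $\tau=1$ we have
$u_r-\tilde g_r\equiv(1+\ell)u_r$ modulo $u_1,\ld,u_{r-1}$. So the origin is again the only zero, and the
transformation law gives $I(1)=(1+\ell)^{-s}\langle f\rangle_0$.

The values of $\tau$ for which there is a non-trivial zero form a proper Zariski closed subset of $\C$. Outside
this finite set $I(\tau)$ is holomorphic. Its derivative is a sum of residues with the numerators
$(\tilde g_r-g_r)f$, in which the denominators $u(x_i)$ are unchanged. These residues vanish by \eqref{ann}.
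Thus $I(0)=I(1)$, and Lemma \ref{res} with $n=s\ell+s$ gives the formula.
\end{proof}

\begin{cor}
Let $\g$ be simply laced and $\omega$ minuscule. Let $\al_1,\ld,\al_N$ be roots of $\g_1$ such that
$\sum\al_i=s\ga_0$, where $\omega-\ga_0$ is a weight of $V(\omega)$. Let $a_i=L(\al_i)$ for a coweight $L$ which is
non-negative on the roots of $\g_1$. Then the identity of Theorem \ref{ct} holds for
$f=\prod_{i<j}(x_i-x_j)^{\langle\al_i,\al_j\rangle}$.
\end{cor}
\begin{proof}
At level one the currents are the vertex operators of the roots, so $f$ is a component of an element of
$\F_{s\ga_0}$. Every weight of the minuscule representation $R$ is a vertex of its weight polytope. So $\ga_0$
satisfies the assumption of the theorem.
\end{proof}

In type $A$ the roots $\al_i$ are the edges of an $s$-regular bipartite multigraph, and $f$ is the graph polynomial
of its line graph. For instance, take
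$$f=(x_1-x_2)(x_2-x_3)(x_3-x_4)(x_4-x_1),\qquad s=2,\qquad a=(1,1,0,0).$$
Then $\ell=1$, $\langle f\rangle_0=2$ and $\langle f\rangle_a=6$. If $A$ is a tensor power of $A_{(1)}$ and all $a_c$ are
equal, Theorem \ref{ct} concerns the multi-component weights of Baker and Forrester \cite{BF}, with components
of equal size. We claim no novelty for that case.

\section{Discussion}
\subsection{Other lattices.}
We have treated only the Gram matrices \eqref{gram}, and a formula of the same kind for all matrices is
unlikely. Let $M$ be the adjacency matrix of a graph and let all $k_c=1$. By Lemma \ref{dual}, this weight occurs in
the subalgebra generated by the $\xi^c_j$, $j<n_c$, exactly when the graph polynomial $\Delta_M$ has a monomial
with exponents less than the $n_c$. This is the Alon--Tarsi condition \cite{AT} from the theory of list colourings.

\subsection{Fusion in general.}
Theorem \ref{fusion} uses equally spaced points. The conjecture in \cite{FF2} is stated for a different limit,
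in which consecutive gaps between the points have different orders of magnitude. We make no claim about that limit.
For general $\g$ and $k$ we have found the character of $A^\tw(n)$, but we have not constructed an algebra of hard
rods which degenerates to it.

\subsection{Non-commuting currents.}
Commutativity enters Lemma \ref{grid}, and Theorem \ref{colon} requires correlation functions without poles. So the
principal subspaces generated by a whole maximal nilpotent subalgebra are not covered. Nor are the general
modules of level $k>1$, whose initial conditions are not translation invariant.

\end{document}
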